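\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Graphs of girth five and excess two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $d$-regular graph of girth five with $d^2+3$ vertices exists only if $d\leq 4$. This completes results of Kov\'acs and of Eroh and Schwenk, and shows that every cage of girth five and degree $d\geq 5$, other than a Moore graph, has at least $d^2+4$ vertices.
\end{abstract}

\section{Introduction}
A $d$-regular graph without cycles of length $3$ or $4$ has at least $d^2+1$ vertices. The number of additional vertices is called its excess. For $d\geq 3$, excess zero forces $d\in\{3,7,57\}$ (see \cite{HS}), and excess one was ruled out in 1967 by Brown \cite{Br}. Excess two does occur for $d=3$ and for $d=4$, where it is attained by the Robertson graph \cite{Ro}. In 1981, Kov\'acs \cite{Ko} excluded it for odd $d$ not of the form $k^2+k+3$ or $k^2+k-1$. The degrees $5\leq d\leq 11$ are excluded in \cite{ES}. As far as we know, the problem has remained open for even degrees in general and for the two families of Kov\'acs; see \cite{EJ} for a survey. For girth seven, the degree has recently been bounded in terms of the excess \cite{Ga}, but that result does not cover girth five.

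We settle the problem for all degrees: in Theorem \ref{main} we show that excess two implies $d\leq 4$. Larger girths and larger excesses are not treated here.

In a graph of excess two, the pairs of vertices at distance greater than $2$ form a union of cycles. In Section 2, we show that these cycles behave like the orbits of a cyclic group of automorphisms. Those whose length divides a given integer span another graph of excess two, and Theorem \ref{crit} gives congruences which relate the numbers of cycles to the multiplicities of the eigenvalues. In Section 3, we apply these facts to a counterexample of least degree.

The use of the spectrum of these cycles is classical; see \cite{Ko, ES, DP}, and \cite{CG, MNP} for the parallel problem on graphs of diameter two. It leads to asking when certain quadratic polynomials are irreducible over real cyclotomic fields. We do not answer that question in general: the congruences reduce what we need to a parity condition and a few explicit fields. Lemma \ref{fix} is modelled on Aschbacher's description of the fixed points of an automorphism of a Moore graph \cite{As}, and the trace computation in Theorem \ref{crit} on an argument of G.~Higman (see \cite[Chapter 3]{Ca}).

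\section{The excess cycles of a graph}
By a \emph{graph of excess two} we mean a simple $d$-regular graph $G$ with $n=d^2+3$ vertices and no cycles of length $3$ or $4$. We allow any $d\geq 0$. Exactly two vertices lie at distance greater than $2$ from a given one. Joining these pairs, we get a $2$-regular graph, whose components we call the \emph{excess cycles} of $G$. Let $B$ be its adjacency matrix, $A$ that of $G$, and $J$ the all-ones matrix. Then
\begin{equation}\label{basic}
A^2+A-(d-1)I=J-B\,.
\end{equation}
Since $A$ commutes with $J$, it commutes with $B$. We identify each excess cycle $C$ with $\Z/|C|\Z$, so that consecutive vertices differ by $1$. Adjacency always refers to $G$.

\begin{lema}\label{slide}
If $v$ and $w$ are adjacent, there is $\varepsilon=\pm1$ such that $v+t$ and $w+\varepsilon t$ are adjacent for all $t\in\Z$. For each excess cycle $C$ there is a set $D_C=-D_C\subset \Z/|C|\Z$, with $|D_C|\leq 2$ and $0,\pm 1\notin D_C$, such that $v,w\in C$ are adjacent if, and only if, $v-w\in D_C$.
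\end{lema}
\noindent{\bf Proof.} Let $b(s,t)\in\{0,1\}$ be the entry of $A$ in position $(v+s+t,\,w+s-t)$. Comparing the entries of $BA$ and $AB$ in position $(v+s+t+1,\,w+s-t)$, we get
$$b(s,t)+b(s+1,t+1)=b(s,t+1)+b(s+1,t)\,.$$
As $b(0,0)=1$, it follows that $b(s,t)=b(s,0)+b(0,t)-1$. This number is non-negative, so either $b(s,0)=1$ for all $s$, or $b(0,t)=1$ for all $t$. This is the first claim.

If $v$ and $w$ lie in the same cycle $C$, some $t$ makes $(w-t)-(v+t)$ equal to $0$ or $1$, and then $v+t$ and $w-t$ are not adjacent. Hence $\varepsilon=1$, and adjacency in $C$ depends only on the difference. Finally, elements $a,a'\in D_C$ with $a'\neq\pm a$ would give the $4$-cycle $0,\,a,\,a+a',\,a'$. \hfill$\Box$

\vskip 0.2cm
For $j\geq 1$, let $G_j$ be the subgraph of $G$ induced on the union of the excess cycles whose length divides $j$.

\begin{lema}\label{fix}
A vertex outside $G_j$ has at most one neighbour in $G_j$. If $G_j$ is not empty, it is a graph of excess two, and its excess cycles are those of $G$ which it contains.
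\end{lema}
\noindent{\bf Proof.} Suppose that $v$ has two neighbours in $G_j$. By Lemma \ref{slide}, both are also adjacent to $v+j$. There are no $4$-cycles, so $v+j=v$ and $v$ lies in $G_j$.

Let $A'$ and $B'$ be the principal submatrices of $A$ and $B$ corresponding to $G_j$, and let $\Delta$ be the diagonal matrix of degrees in $G_j$. By the first claim,
\begin{equation}\label{sub}
A'^2+A'+B'=J+\Delta-I\,.
\end{equation}
Since $B$ is block diagonal, $A'$ commutes with $B'$, and therefore with $J+\Delta$. At a pair of non-adjacent vertices, this says that their degrees in $G_j$ are equal. Thus the degree is constant on each excess cycle. Two such cycles cannot be completely joined to each other, so $G_j$ is regular, say of degree $d'$. The row sums in (\ref{sub}) show that it has $d'^2+3$ vertices, and (\ref{sub}) becomes (\ref{basic}) for $G_j$. \hfill$\Box$

\vskip 0.2cm
Assume now that $d\geq 3$ and put $N=4d-3$. For $m\geq1$, let $\zeta_m=e^{2\pi i/m}$ and $u_m=\zeta_m+\zeta_m^{-1}$. The ring of integers of $\Q(u_m)$ is $\Z[u_m]$ (see \cite[Proposition 2.16]{Wa}), and $u_m$ is rational only for $m=1,2,3,4,6$. We say that $m$ is \emph{split} if the polynomial
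\begin{equation}\label{quad}
X^2+X-(d-1)+u_m
\end{equation}
has a root in $\Q(u_m)$, that is, if its discriminant $N-4u_m>0$ is a square in this field. Let $c_m$ be the number of excess cycles whose length is a multiple of $m$, and set
$$
F_C=1+2\sum_{a\in D_C}X^a\in\Z[X]/(X^{|C|}-1)\,,\qquad T_m=\sum_{C\,:\ m\,\mid\,|C|}F_C(\zeta_m)\in\Z[u_m]\,.
$$

\begin{teo}\label{crit}
There are integers $e_m\geq 0$ such that
\begin{equation}\label{trace}
(T_1-2d-1)^2=e_1^2\,(N-8)\,,\qquad T_m^2=e_m^2\,(N-4u_m)\quad\text{for } m\geq 2\,.
\end{equation}
They have the following properties.
\begin{itemize}
\item[(i)] If $e_m>0$, then $m$ is split. We have $e_m>0$ whenever $m\geq 2$ and $c_m$ is odd, and $e_1>0$ whenever $c_1$ is even.
\item[(ii)] Let $m,m'\geq 3$ be such that $m/m'$ or $m'/m$ is a prime $p$, and $c_m=c_{m'}$. If $m\notin\{3,4,6\}$ and $e_m>0$, then $e_{m'}=e_m$.
\end{itemize}
\end{teo}
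\noindent{\bf Proof.} Let $V_m$ be the eigenspace of $B$ for $u_m$. It has an orthogonal basis formed by the vectors $(\zeta_m^{\pm k})_{k\in C}$, each supported on one cycle $C$ of length divisible by $m$. There are two for each such cycle if $m\geq 3$, and one if $m\leq 2$. By Lemma \ref{slide}, the diagonal entries of $2A+I$ in this basis are the numbers $F_C(\zeta_m)$. So the trace of $2A+I$ on $V_m$ is $2T_m$ if $m\geq 3$, and $T_m$ if $m\leq 2$. For $m=1$, replace $V_1$ by the orthogonal complement in it of the all-ones vector; the trace becomes $T_1-2d-1$.

Now $J$ vanishes on $V_m$, so by (\ref{basic}) the eigenvalues of $A$ on $V_m$ are roots of (\ref{quad}). Hence the trace of $2A+I$ is $\sqrt{N-4u_m}$ times the difference of their multiplicities. For $m\geq 3$ this difference is even, because $\dim V_m=2c_m$. We obtain (\ref{trace}), and we see that for $m\geq 3$ the multiplicities are $c_m\pm e_m$. Part (i) follows from (\ref{trace}) and the congruence $T_m\equiv c_m\pmod 2$.

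For (ii), we first show that some prime of $\Z[u_m]$ over $p$ does not contain $N-4u_m$. This is clear for $p=2$, as $N$ is odd. If it failed for an odd $p$, then $N-4u_m$ would be a nilpotent generator of the $\F_p$-algebra $\Z[u_m]/(p)$. This algebra would be $\F_p[Y]/(Y^r)$, with $Y=N-4u_m$ and $r=[\Q(u_m):\Q]\geq 2$. But $Y$ is not a square there, whereas $m$ is split.

Extend such a prime to a prime $\mathfrak P$ of the ring of all algebraic integers. Roots of unity of $p$-power order are congruent to $1$ modulo $\mathfrak P$. Hence there is a Galois conjugate $u'$ of $u_{m'}$ with $u'\equiv u_m\pmod{\mathfrak P}$.

Since $c_m=c_{m'}$, the eigenspaces of $B$ for $u=u_m$ and for $u=u'$ are supported on the same cycles. On each of these cycles, an eigenvector is a solution of $y_{k+1}=uy_k-y_{k-1}$, and $y_0,y_1$ can be chosen freely. Take these initial values as coordinates. The other entries are linear forms in them, whose coefficients are fixed integer polynomials in $u$. So there is a single matrix $M(X)$ over $\Z[X]$ such that $A$ acts on the two eigenspaces by $M(u_m)$ and $M(u')$.

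The characteristic polynomials of these two matrices are congruent modulo $\mathfrak P$. The roots of the first have multiplicities $c_m\pm e_m$ and, by Galois conjugation, those of the second have multiplicities $c_m\pm e_{m'}$. By the choice of $\mathfrak P$, the two roots of (\ref{quad}) remain distinct modulo $\mathfrak P$. Therefore $e_{m'}=e_m$. \hfill$\Box$

\begin{rem}\label{short}
Let $L$ be the least common multiple of the lengths of the excess cycles. Call a cycle \emph{long} if it has length $L$, and \emph{short} otherwise. If there is a short cycle of length $j$, then $G_j\neq G$. By Lemma \ref{fix}, all cycles of length dividing $j$ then belong to one graph of excess two of smaller degree. This allows us to argue by induction on $d$.
\end{rem}

\section{Application to cages of girth five}
We write $c\geq 0$ for the number of long cycles and $\cS$ for the set of lengths of the short cycles.

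\subsection{Split integers}
\begin{lema}\label{split} Let $d\geq 3$.
\begin{itemize}
\item[(i)] If a squarefree $m\geq 3$ is split, then $d$ is even and $m=p$ or $2p$ for a prime $p\equiv 3\pmod 4$. If $d$ is even and $p$ is such a prime, then $p^k$ is not split for $k\geq 2$.
\item[(ii)] The integers $1,2,4$ can be split only for odd $d$, and $3,6$ only for even $d$. If $d\geq 5$, at most one of these five integers is split, except that $1$ and $2$ are both split for $d=5$.
\item[(iii)] The integers $7$ and $24$ are never split. The integers $8,9,12,14$ can be split only for the following degrees:
$$\begin{array}{c|c|c|c|c|} m&8&9&12&14\\ \hline d&3&3&4&6\end{array}$$
\end{itemize}
\end{lema}
\noindent{\bf Proof.} Let $\theta\in\Z[u_m]$ be a root of (\ref{quad}), and put $\beta=2\theta+1$, so that $\beta^2=N-4u_m$.

(i) For $m\geq 3$, the field $\Q(u_m)$ has degree $\varphi(m)/2$ and $\Tr(u_m)=\mu(m)$. Since $\Tr(\theta^2)\equiv\Tr(\theta)\pmod 2$, we get
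$$(d-1)\,\varphi(m)/2\equiv\mu(m)\pmod 2\,,$$
which gives both statements.

(ii) For $m=1,6,4,3,2$, the discriminants are $4d-11$, $4d-7$, $4d-3$, $4d+1$, $4d+5$ respectively. Odd squares are congruent to $1$ modulo $8$, and the only pairs of them which differ by $8$ or $16$ are $(1,9)$ and $(9,25)$.

(iii) For $m=8,12$ we have $u_m^2=2,3$. Writing $\beta=x+2yu_m$ with $x,y\in\Z$, we find $xy=-1$ and $N=1+4u_m^2$. Thus $d=3,4$ respectively.

For $m=7,14$ we work with $u=u_7$, which satisfies $u^3=-u^2+2u+1$; note that $u_{14}$ is conjugate to $-u$. For $\beta=x+2yu+2zu^2$ with $x$ odd, the equation $\beta^2=N\mp4u$ reads
$$xz+y^2-2yz+3z^2=0\,,\qquad xy+4yz-z^2=\mp 1\,,\qquad N=x^2+8yz-4z^2\,.$$
So $z$ divides $y^2$ and is coprime to $y$. Changing the sign of $\beta$ if necessary, we have $z=1$. Then $x=-y^2+2y-3$, the integer $y$ is even, and $-y^3+2y^2+y-1=\mp1$. For $m=7$ this gives $y=0$ and $N=5$, so $d=2$. For $m=14$ it gives $y=2$ and $N=21$, so $d=6$.

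For $m=9$ we have $u_9^3=3u_9-1$, and the equations are
$$xz+y^2+3z^2=0\,,\qquad xy+6yz-z^2=-1\,,\qquad N=x^2-8yz\,.$$
Again we may take $z=1$. Then $y^3=3y$, so $y=0$, $N=9$ and $d=3$.

For $m=24$, the minimal polynomial of $u_m$ is $X^4-4X^2+1$. The norm of $N-4u_m$ is therefore $(N^2-32)^2-768$, and it must be a square. As $N^2-32$ is odd and positive, it equals $(2+384)/2$ or $(6+128)/2$. This forces $N=15$, which is not of the form $4d-3$. \hfill$\Box$

\subsection{The degrees $d\leq 4$}
\begin{prop}\label{small}
For a graph of excess two and degree $d\leq 4$, the lengths of the excess cycles are as follows:
$$\begin{array}{c|c|c|c|c|c|}
d&0&1&2&3&4\\ \hline
\text{lengths}&(3)&(4)&(7)&(3,9)\text{ or }(4,8)&(3,4,12)
\end{array}$$
\end{prop}
\noindent{\bf Proof.} The cases $d=0,1$ are clear, and for $d=2$ the graph is a heptagon.

Let $d=3$, so $n=12$. By Remark \ref{short}, the short cycles have distinct lengths in $\{3,4,7\}$. A cycle of length $7$ would give $c_7=1$, but $7$ is not split. The case $\cS=\{3,4\}$ is impossible because $12\nmid 5$, and the cases $\cS=\{3\}$ and $\cS=\{4\}$ are those in the table. Suppose $\cS=\emptyset$. If $L=4$ or $12$, then $c_2$ is odd. If $L=3$ or $6$, then $D_C\subset\{3\}$ for all $C$, since there are no triangles, and so $T_3>0$. Both contradict Theorem \ref{crit}, because $17$ and $13$ are not squares.

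Let $d=4$, so $n=19$. The short cycles have distinct lengths in $\{3,4,7,8,9\}$. If $j\in\cS\cap\{7,8,9\}$, then $c_j=c+1$ is even because $j$ is not split. So there is a long cycle, and $n\geq 3j>19$. Hence $\cS\subset\{3,4\}$. If $\cS=\{j\}$, then $j$ divides $19$. If $\cS=\emptyset$, there is a single cycle and $d\leq 2$ by Lemma \ref{slide}. Thus $\cS=\{3,4\}$, and there is one long cycle, of length $12$. \hfill$\Box$

\begin{rem}
The degrees $3$ and $4$ occur. On $\Z/9\Z\sqcup\Z/3\Z$, join $v\in\Z/9\Z$ to $v\pm2$ and to its class modulo $3$. On $\Z/12\Z\sqcup\Z/4\Z\sqcup\Z/3\Z$, join $v\in\Z/12\Z$ to $v\pm5$ and to its classes modulo $4$ and $3$, and join $w\in\Z/4\Z$ to $w+2$. The second graph is that of Robertson.
\end{rem}

\subsection{The degrees $d\geq 5$}
\begin{teo}\label{main}
For $d\geq 5$, there is no $d$-regular graph of girth at least five with $d^2+3$ vertices.
\end{teo}
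\noindent{\bf Proof.} Let $G$ be a counterexample of least degree $d\geq 5$. By Remark \ref{short} and Proposition \ref{small}, its short cycles have distinct lengths and
$$\cS\subset\{3,4,7,8,9,12\}\,.$$
Moreover, $4\in\cS$ if $\cS$ contains $8$ or $12$, and $3\in\cS$ if $\cS$ contains $9$ or $12$. For every divisor $m$ of $L$,
$$c_m=c+|\{j\in\cS\colon m\mid j\}|\,.$$
Let $F=\sum_a f_aX^a\in\Z[X]/(X^L-1)$ be the sum of the $F_C$ over the long cycles. By Lemma \ref{slide},
\begin{equation}\label{coef}
f_0=c\,,\qquad f_{1}=f_{-1}=0\,,\qquad f_a=f_{-a}\geq 0\,,\qquad F(1)\leq 5c\,.
\end{equation}
If $m$ divides $L$ but no element of $\cS$, then $T_m=F(\zeta_m)$. We treat the case of even $c$ in Steps 1 and 2, and that of odd $c$ in Steps 3 to 5.

\vskip 0.3cm
\noindent{\it Step 1: If $c$ is even, then $\cS\subset\{3\}$ and $e_m=0$ for every divisor $m$ of $L$ outside $\{1,2,3,4,6\}$.}

If $j\in\cS\cap\{7,8,9,12\}$, then $c_j=c+1$ is odd and $j$ is split, against Lemma \ref{split}(iii). So $\cS\subset\{3,4\}$. If $4\in\cS$, then $c_2=c_4=c+1$, so both $2$ and $4$ are split, against Lemma \ref{split}(ii). Hence $\cS\subset\{3\}$, and $c>0$.

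Suppose that $m$ is the least divisor of $L$ outside $\{1,2,3,4,6\}$ with $e_m>0$. By Theorem \ref{crit}(ii), we have $m/p\in\{1,2,3,4,6\}$ for every prime $p\mid m$. So $m$ is $8$, $9$, $12$ or a prime $p\geq 5$. As $m$ is split, Lemma \ref{split} leaves only $m=p$ with $d$ even. Then $n$ is odd, so $\cS=\{3\}$ and $3p\mid L$. Now Theorem \ref{crit}(ii) gives $e_{3p}=e_p>0$. But $3p$ is not split, by Lemma \ref{split}(i).

\vskip 0.3cm
\noindent{\it Step 2: The integer $c$ is odd.}

Assume that $c$ is even. Note that if $F(\zeta_m)=0$ for all divisors $m$ of $L$ which do not divide $k$, then $(X^k-1)F=0$, that is, $f_{a+k}=f_a$ for all $a$.

Suppose first that $\cS=\emptyset$. Then $n=cL$ is even and $d$ is odd, so $3$ and $6$ are not split. By Step 1, $f_{a+4}=f_a$. By (\ref{coef}), $f_a=0$ for all odd integers $a$. Hence $L$ is even and $F(-1)=F(1)>0$. Thus $2$ is split, and so $4$ is not. It follows that $f_{a+2}=f_a$ and
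$$T_1=T_2=cL/2=(d^2+3)/2\,.$$
If $d>5$, then $1$ is not split, so $T_1=2d+1$. This gives $d^2-4d+1=0$, which has no integer root. If $d=5$, then (\ref{trace}) gives $14=5e_2$, which is also impossible.

Suppose now that $\cS=\{3\}$. Then $c_3$ is odd, so $3$ is split and $1,2,4,6$ are not. By Step 1, $f_{a+3}=f_a$. By (\ref{coef}), $F(1)=F(\zeta_3)=cL/3=d^2/3$. The short cycle has $F_C=1$, so
$$T_3=T_1=d^2/3+1\,.$$
From $T_1=2d+1$ we get $d=6$. Then (\ref{trace}) gives $13=5e_3$, a contradiction.

\vskip 0.3cm
Since $c$ is odd, Theorem \ref{crit}(i) now yields:
\begin{equation}\label{star}
\text{every divisor $m\geq 2$ of $L$ which divides no element of $\cS$ is split.}
\end{equation}

\noindent{\it Step 3: The integer $L$ is odd.}

By (\ref{star}) and Lemma \ref{split}(iii), $24\nmid L$. If $4\mid L$, then $c_2=c_4$, and this number is even because $2$ and $4$ are not both split. So $\cS$ contains an odd number of the integers $4,8,12$. It cannot contain all three, hence it contains only $4$, and $L>4$. Therefore, whether or not $4$ divides $L$, we have $8,12\notin\cS$ and $L\neq 4$. By (\ref{star}), neither $8$ nor $12$ divides $L$.

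Assume that $L$ is even. By the above, $L$ has an odd prime factor $p$. By (\ref{star}), $2p$ is split, so $d$ is even. Then $2$ is not split and $c_2$ is even. This forces $4\in\cS$, and so $3\nmid L$. Since $n$ is odd, some short cycle has odd length, and thus $\cS=\{4,7\}$. By (\ref{star}), $14$ is split, so $d=6$ and $n=39$. There is then a single long cycle, of length $28$. By Lemmas \ref{slide} and \ref{fix}, a vertex of this cycle has at most two neighbours in it, one in $G_4$ and one in $G_7$. This contradicts $d=6$.

\vskip 0.3cm
\noindent{\it Step 4: There are no short cycles, $d$ is even and $L$ is a prime $p\equiv 3\pmod 4$.}

A product of two distinct odd primes is not split. So (\ref{star}) and Step 3 show that $L$ is a power of an odd prime $p$. If $\cS$ is not empty, it is $\{3\}$, $\{3,9\}$ or $\{7\}$.

If $\cS=\{3\}$, then $9$ is split by (\ref{star}), against Lemma \ref{split}(iii). If $\cS=\{3,9\}$, then $27$ is split. But $n=12+cL$ is odd, so $d$ is even, against Lemma \ref{split}(i).

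If $\cS=\{7\}$, then $49$ is split. So is $1$, because $c_1=c+1$ is even. Write $N-8=s^2$ with $s>0$ odd. Since $n\geq 56$, we have $s\geq 5$. Let $\theta$ be a root of (\ref{quad}) for $m=49$, and put $\eta=\theta-(s-1)/2\in\Z[u_{49}]$. Then
$$\eta(\eta+s)=2-u_{49}\,.$$
The right-hand side has norm $7$, so the norms of $\eta$ and $\eta+s$ differ by $\pm 6$. They are also congruent modulo $s$, which is impossible for an odd $s\geq 5$.

Hence $\cS=\emptyset$, and every divisor $m>1$ of $L$ is split. By Lemma \ref{split}(i), $d$ is even, $p\equiv 3\pmod 4$ and $p^2\nmid L$.

\vskip 0.3cm
\noindent{\it Step 5: The case $L=p$ is impossible.}

As $d$ is even, $1$ is not split. Therefore
$$cp=d^2+3\,,\qquad F(1)=2d+1\,.$$
If $p=3$, then $F=c$, so $d=6$ and $T_3=13$. This was excluded in Step 2 by (\ref{trace}). So $p\geq 7$.

Put $e=e_p>0$ and $\Sigma=1+X+\cdots+X^{p-1}$. By (\ref{trace}), $F(\zeta_p)=e(2\theta+1)$ for a root $\theta\in\Z[\zeta_p]$ of (\ref{quad}). Hence $F=e(2\Theta+1)+\kappa\Sigma$ for some $\Theta\in\Z[X]/(X^p-1)$ and $\kappa\in\Z$. Since $f_1=0$, the integer $\kappa$ is a multiple of $2e$. So we can write
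$$F=e\,(c_0+2W)\,,\qquad W=\sum_{a\neq 0}w_aX^a\,,$$
with $c=ec_0$ and integers $w_a=w_{-a}\geq 0$. Both $e$ and $c_0$ are odd. By (\ref{trace}),
\begin{equation}\label{ring}
(c_0+2W)^2=N-4(X+X^{-1})+4\nu\,\Sigma
\end{equation}
for some rational number $\nu$, and the coefficient of $X$ shows that $\nu\in\Z$.

We have $W^2\equiv W(X^2)\pmod 2$. Comparing the coefficients of $X^a$ in (\ref{ring}), for $a\in\F_p^*$, we obtain
$$w_a+w_{a/2}\equiv\left\{\begin{array}{ll}\nu+1\pmod 2&\text{if } a=\pm1\,,\\[4pt] \nu\pmod 2&\text{otherwise.}\end{array}\right.$$
The sum of the left-hand sides over $1\leq a\leq (p-1)/2$ is even, so $\nu$ is odd. Thus $w_a+w_{a/2}\geq 1$ for the $p-3$ values $a\neq0,\pm1$. This gives $2W(1)\geq p-3$, and
$$2d+1=F(1)\geq c+e(p-3)\,.$$
If $e\geq 3$, the right-hand side is at least $c+12p/7\geq 2\sqrt{12cp/7}>5d/2$, which is false for $d\geq 5$. Hence $e=1$ and $c_0=c$.

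Setting $X=1$ in (\ref{ring}) now gives $\nu=c$. From the constant coefficients we get
$$4d-3+4c=c^2+4\sum_{a\neq 0}w_a^2\geq c^2+4W(1)=c^2+2(2d+1-c)\,,$$
that is, $(c-1)(c-5)\leq 0$. Since $c$ is odd and $5\nmid d^2+3$, we have $c\leq 3$. By (\ref{coef}), $2d+1\leq 15$, so $d=6$. Then $cp=39$ and $p=13$, which contradicts $p\equiv 3\pmod 4$. \hfill$\Box$

\begin{cor}
Let $d\geq 5$. A graph of minimum degree at least $d$ and girth at least five is either a $d$-regular Moore graph, with $d=7$ or $57$, or it has at least $d^2+4$ vertices. In particular, for $d\neq 7,57$, a cage of degree $d$ and girth five has at least $d^2+4$ vertices, and at least $d^2+5$ if $d$ is odd.
\end{cor}
\noindent{\bf Proof.} A vertex of degree greater than $d$ has at least $1+d(d+1)>d^2+3$ vertices within distance $2$. So a graph with at most $d^2+3$ vertices is $d$-regular. Excess one is excluded by \cite{Br} and excess two by Theorem \ref{main}, while excess zero gives $d\in\{7,57\}$ by \cite{HS}. Finally, a regular graph of odd degree has an even number of vertices. \hfill$\Box$

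\begin{rem}
Both bounds are attained: the cages of girth five and degrees $5$ and $6$ have $30$ and $40$ vertices (see \cite{EJ}).
\end{rem}

\end{document}
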